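# Exact optical creation of spectrally stable dark–bright soliton lattices in one-dimensional Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that infinite lattices of dark–bright solitons can be spectrally stable, and we show how to make them exact optical dark states. With shaped Rabi frequencies and a two-photon detuning, any stationary lattice is the lossless ground state of the dark manifold of a Λ system, and it stays stationary when the light is removed. Its stability then depends on the scattering lengths. Let component 2 carry the dark solitons. At weak bright filling and any spacing, the lattice is stable at all quasimomenta if $g_{12}>g_{22}$ and $3g_{11}g_{22}\ge 2g_{12}^2$, and it is unstable if $g_{12}<g_{22}$. At finite filling and large spacing, stability follows from explicit conditions on a single soliton. One of them is a nonresonance condition, which always fails for equal couplings. Both stable regimes occur for $^{87}$Rb, including a family of lattices known in closed form.

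## I. Introduction

Elongated two-component Bose–Einstein condensates are a natural setting for vector solitons. With repulsive interactions, the basic example is the dark–bright (DB) soliton, in which a density notch of one component traps atoms of the other [1,2]. Experiments have progressed from individual DB solitons [3] to trains [4] and dense arrays [5].

An array has collective modes that a single soliton lacks. Because the solitons have negative mass, their vibrations carry negative energy, and a resonance with a positive-energy mode can destroy the array. One-component dark soliton trains are nevertheless stable [6,7], and their two gapless branches are known exactly [6,8]. The proofs rely on integrability. For two components with unequal couplings, Yan *et al.* [9] found DB lattices in closed form and examined lattice spectra numerically.

Braver *et al.* [10] recently proposed creating DB lattices as dark states of a Λ system, extending earlier optical schemes for solitons [11,12]. Their prepared state is close to a stationary lattice, with overlap 0.9975, but it breathes after the quench and loses atoms while illuminated. They found numerically that the infinite lattice is unstable, both for equal couplings and for $^{87}$Rb. In the latter case it disintegrates within tens of milliseconds.

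Here we remove the mismatch and the loss, and we prove that unequal scattering lengths can remove the instability. To our knowledge, this is the first proof of spectral stability for an infinite DB lattice. Theorem 1 treats weak filling and locates the stability threshold exactly at $g_{12}=g_{22}$. Theorem 2 treats finite filling at large spacing. Both rest on Krein-signature counting [13,14]. The second is related in spirit to the large-period theory of Sandstede and Scheel [15], but here the relevant eigenvalue of the soliton is embedded in the sound continuum.

## II. Model

We use the three-level equations of Ref. [10], with a two-photon detuning $\delta$ added. The fields are scaled so that the couplings are $\alpha=g_{11}/g_{22}>0$, $\gamma=g_{12}/g_{22}>0$ and 1:

$$
\begin{aligned}
i\partial_t\Phi_1&=(-\partial_x^2+\alpha|\Phi_1|^2+\gamma|\Phi_2|^2)\Phi_1+\Omega_1\Phi_3,\\
i\partial_t\Phi_2&=(-\partial_x^2+\gamma|\Phi_1|^2+|\Phi_2|^2+\delta)\Phi_2+\Omega_2\Phi_3,\\
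i\partial_t\Phi_3&=(-\partial_x^2-i\Gamma/2)\Phi_3+\Omega_1\Phi_1+\Omega_2\Phi_2 .
\end{aligned}\tag{1}
$$

Without light, a real stationary state $\psi=(b,d)$ satisfies $L_1b=L_2d=0$, where

$$
L_1=-\partial_x^2+\alpha b^2+\gamma d^2-\mu_1,\qquad L_2=-\partial_x^2+\gamma b^2+d^2-\mu_2 .\tag{2}
$$

We call $\psi$ a *lattice* of spacing $\ell$ if $b$ is even, positive and $\ell$-periodic, while $d$ is odd, positive on $(0,\ell)$, and obeys $d(x+\ell)=-d(x)$. This is the in-phase configuration of Ref. [10]. The scaling $\psi(x)\to a\psi(ax)$ lets us choose the unit of length freely.

Given a lattice, take

$$
\Omega_1=\Omega_0\,d(x),\qquad \Omega_2=-\Omega_0\,b(x),\qquad \delta=\mu_1-\mu_2 .\tag{3}
$$

Then $\Phi=(b,d,0)e^{-i\mu_1t}$ solves Eqs. (1) exactly, for every $\Omega_0$ and $\Gamma$. No atoms are lost, and the densities remain stationary after the light is switched off.

This state is also the ground state of the dark manifold, which consists of the states $(bh,dh,0)$. On a ring with an even number of cells, integration by parts gives the grand-canonical energy

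$$
\mathcal E[h]-\mathcal E[1]=\int\Big[(b^2+d^2)|h'|^2+\tfrac12(\alpha b^4+2\gamma b^2d^2+d^4)(|h|^2-1)^2\Big]dx .\tag{4}
$$

The only minimizers are constant phases. The prescription of Ref. [10], to prepare the lowest dark state, therefore yields the lattice with unit overlap.

We now turn to stability after the quench. For perturbed fields $(\psi_j+u_j+iv_j)e^{-i\mu_jt}$, the Bogoliubov–de Gennes (BdG) equations are $\partial_tu=L_-v$ and $\partial_tv=-L_+u$, with

$$
L_-=\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad
L_+=L_-+2\begin{pmatrix}\alpha b^2&\gamma bd\\ \gamma bd&d^2\end{pmatrix}.\tag{5}
$$

The lattice is *spectrally stable* if the growth rates $\lambda$ of this system on the whole line are purely imaginary. By Floquet theory and complex conjugation, it suffices to impose

$$
u_1(x+\ell)=e^{i\theta}u_1(x),\qquad u_2(x+\ell)=-e^{i\theta}u_2(x),\tag{6}
$$

and likewise for $v$, with $0<\theta\le\pi$. The case $\theta=0$ follows by continuity of eigenvalues. Inner products are taken over the cell $|x|\le\ell/2$, and $n(\cdot)$ denotes the number of negative directions of an operator or form.

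Since $b>0$, we have $L_1>0$ for these $\theta$. Since $d$ has one zero per cell, zero is an edge of the first gap of $L_2$ [16]. Hence $M=L_-^{-1}$ exists and $n(M)=1$. With $z=-\lambda^2$, the BdG problem becomes

$$
P(z)u=0,\qquad P(z)=L_+-zM .\tag{7}
$$

The following criterion is a form of the Krein count of Refs. [13,14].

**Lemma.** *Fix $\theta\in(0,\pi]$. Suppose that (i) $L_+$ is positive on a subspace of codimension one, and (ii) $n(P(z_1))>n(P(z_2))$ for some $0<z_1<z_2$. Then every eigenvalue $z$ of Eq. (7) is real and nonnegative.*

*Proof.* For real $z$, the eigenvalues of $P(z)$ form analytic branches, with slopes $-\langle u,Mu\rangle$ for normalized eigenvectors $u$ [17]. By (ii), one branch reaches zero from below at some $z_*>0$. Thus $P(z_*)u_*=0$ with $\langle u_*,Mu_*\rangle\le0$.

Let $P(z)u=0$ with $z\ne z_*$. Then $\langle u_*,Mu\rangle=0$. As $M$ is injective and $n(M)=1$, it cannot be nonpositive on a two-dimensional subspace. Therefore $\langle u,Mu\rangle>0$, and $z=\langle u,L_+u\rangle/\langle u,Mu\rangle$ is real. If $z<0$, then $L_+\le0$ on the span of $u$ and $u_*$, contradicting (i). ∎

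## III. Single dark–bright soliton

Consider a solution of Eqs. (2) on the line in which $b$ is even, positive and decaying, and $d$ is odd, positive for $x>0$, and tends to $\sqrt{\mu_2}$. We assume $\kappa^2=\gamma\mu_2-\mu_1>0$, so that the bright tail decays at the rate $\kappa>0$. Put $N=\int b^2dx$ and $\mathbf b=(b,0)$. We define an inertial mass and a compressibility by

$$
m=\frac14\Big[N+\mathrm{f.p.}\!\int\frac{(\mu_2-d^2)^2}{d^2}dx\Big],\qquad
\chi=\langle\mathbf b,L_+^{-1}\mathbf b\rangle=\frac12\frac{\partial N}{\partial\mu_1}.\tag{8}
$$

Here $\mathrm{f.p.}\int f/d^2$ is the limit of $\int_{|x|>\rho}f/d^2-2f(0)/[\rho\,d'(0)^2]$ as $\rho\to0$.

We call the soliton *admissible* if:

- (S1) $L_+\ge0$, with kernel spanned by $\psi'$;
- (S2) $m<0$;
- (S3) $\kappa^2<2\mu_2$.

The quantity that will control dilute lattices is

$$
R=\frac{|m|}{\kappa^2\chi}.\tag{9}
$$

We evaluate it for two families.

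**Closed-form solitons.** The pair $b=A\,\mathrm{sech}\,x$, $d=B\tanh x$ is a soliton with $\kappa=1$ and $\mu_2=B^2$ when $\gamma B^2-\alpha A^2=B^2-\gamma A^2=2$ [9]. For equal couplings $A$ is free. If $(\gamma-1)(\alpha-\gamma^2)>0$, then

$$
A^2=\frac{2(\gamma-1)}{\alpha-\gamma^2},\qquad B^2=2+\gamma A^2 .\tag{10}
$$

In either case, assume $\gamma\le2\alpha$, which forces $\gamma>1/2$. Equation (8) gives $m=A^2/2-B^2<0$, and (S3) is clear.

To prove (S1), let $y_c=c\mathbf b-x\psi'/2$. Then

$$
L_+y_c=\mathbf b+2\,\mathrm{sech}^2x\,\big((c\alpha A^2-1)b,\ (c\gamma A^2-1)d\big).\tag{11}
$$

For $x>0$ the off-diagonal entry of $L_+$ is positive. By the Perron–Frobenius property, a ground state in either parity sector is simple and has the sign pattern $(+,-)$ there. The zero mode $-\psi'$ has this pattern, so it is the ground state of its sector. In the other sector, $y_c$ and $L_+y_c$ both have this pattern when $1/(2\alpha)\le cA^2\le1/\gamma$. Pairing a ground state with $y_c$ then shows that its eigenvalue is positive. This proves (S1).

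Now set $c=1/(\alpha A^2)$. The variational formula $\chi=\max_y[2\langle\mathbf b,y\rangle-\langle y,L_+y\rangle]$, evaluated at $y_c$, gives

$$
\chi\ge|m|+\tfrac43(\gamma/\alpha-1)B^2 .\tag{12}
$$

There are three cases.

1. For equal couplings, $L_+y_c=\mathbf b$. Equality holds in Eq. (12), so $R=1$ for every $A$.
2. If $\gamma<1$, then $\alpha<\gamma^2<\gamma$, so $R<1$.
3. If $\gamma>1$, the same profile solves the problem with all couplings equal to $g=2/(B^2-A^2)<1$. The actual $L_+$ exceeds that of the equal-coupling problem by the form $2(1-g)A^{-4}\int|B^2by_1+A^2dy_2|^2$. On the equal-coupling maximizer, the expression inside the modulus is a nonzero multiple of $b^2$. Hence $\chi<|m|$ and $R>1$.

**Weakly filled solitons.** Set $\mu_2=2$ and $\nu(\nu+1)=2\gamma$ with $\nu>0$. The implicit function theorem gives a branch $b=\varepsilon\phi+O(\varepsilon^3)$, $d=\sqrt2\tanh x+O(\varepsilon^2)$, where $\phi\propto\mathrm{sech}^\nu x$ is normalized. As $\varepsilon\to0$, we have $\kappa\to\nu$ and $m\to-2$.

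At $\varepsilon=0$, $L_+$ is nonnegative, with zero modes $(\phi,0)$ and $(0,d')$. The second persists as $\psi'$. By second-order perturbation theory, the first acquires the eigenvalue $2U\varepsilon^2+O(\varepsilon^4)$, where

$$
U=\alpha\int\phi^4dx-2\gamma^2\langle d\phi^2,L_d^{-1}d\phi^2\rangle\tag{13}
$$

and $L_d=-\partial_x^2+3d^2-\mu_2$ is evaluated at $\varepsilon=0$. The substitution $y=h\,\mathrm{sech}^2x$ turns $L_dy=\tanh x\,\mathrm{sech}^{2\nu}x$ into $h'=\mathrm{sech}^{2\nu-2}x/(2\nu+2)$. This yields $U=(\alpha-\nu^2/4)\int\phi^4$. Since $\chi\to1/(2U)$,

$$
R\to(4\alpha/\nu^2-1)\int\phi^4dx .\tag{14}
$$

The integral equals $1/3$ at $\nu=1$. It increases with $\nu$, as follows by logarithmic differentiation from $\int\mathrm{sech}^{2\nu}x\,dx=\sqrt\pi\,\Gamma(\nu)/\Gamma(\nu+\frac12)$.

Thus, for $1\le\nu<2$ and $\alpha>\nu^2$, weakly filled solitons are admissible and have $R>1$. As long as the branch remains admissible, it and $R$ depend analytically on $\mu_1$. On that whole interval, $R=1$ can therefore occur only at isolated points.

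## IV. Dark–bright soliton lattices

### A. Weakly filled lattices

Fix an elliptic modulus $k\in(0,1)$, with $k'^2=1-k^2$ and complete integral $K$. Put

$$
\ell=2K,\qquad \mu_2=\mu=1+k^2,\qquad w=k^2\mathrm{sn}^2x,\qquad H_a=-\partial_x^2+2aw .
$$

Let $\phi$ be the normalized periodic ground state of $H_\gamma$, with energy $E_0$.

The unfilled lattice is $d_0=\sqrt2\,k\,\mathrm{sn}\,x$. On it, $L_1=H_\gamma-E_0$, $L_2=H_1-\mu$ and $L_+=\mathrm{diag}(L_1,L_d)$, where $L_d=H_3-\mu$. The first gap of $L_d$ is $(0,3k^2)$, with edge states $\mathrm{cn}\,\mathrm{dn}$ and $\mathrm{sn}\,\mathrm{dn}$. In particular, $L_d\ge3k^2$ on odd antiperiodic functions. The implicit function theorem therefore gives lattices

$$
b=\varepsilon\phi+O(\varepsilon^3),\qquad d=d_0+O(\varepsilon^2),\tag{15}
$$

with $b/\varepsilon$ and $d$ analytic in $\varepsilon^2$.

**Theorem 1.** *For every $k\in(0,1)$ and all sufficiently small $\varepsilon>0$, the lattice (15) is*

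*(a) spectrally stable if $g_{12}>g_{22}$ and $3g_{11}g_{22}\ge2g_{12}^2$;*

*(b) spectrally unstable if $g_{12}<g_{22}$.*

The proof compares the negative-energy band of the dark component with the lowest bright band. Steps 1 and 2 are carried out at $\varepsilon=0$.

**Step 1: Dark modes.** We put the squared eigenfunctions of Ref. [6] into a form suited to this comparison. For real $s\notin[0,k^2]$ with $\xi^2=\mu-s-k^2/s>0$, take $\xi>0$ and define

$$
h_s=|s-w|^{1/2}\exp\Big(i\int_0^x\frac{\xi s}{s-w}\Big),\qquad r_s=\frac{i\xi d-d'}{s-w}\,h_s .
$$

Here $h_s$ is Hermite's solution of the Lamé equation. Using $w'^2=4w(k^2-w)(1-w)$, one verifies

$$
H_1h_s=(\mu-s)h_s,\quad h_s'=i\xi h_s+\tfrac12dr_s,\quad r_s'=dh_s,\quad sr_s=dh_s'-d'h_s .
$$

The values $s$ and $\tilde s=k^2/s$ share the same $\xi$. Put $\omega=\tilde s-s$, $F=h_s\bar h_{\tilde s}$, $X_+=h_s\bar r_{\tilde s}$ and $X_-=r_s\bar h_{\tilde s}$. The identities above give $2F'=d(X_++X_-)$ and $L_2X_\pm=\pm\omega X_\pm-2dF'$. Hence

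$$
u=X_++X_-=2F'/d,\qquad v=X_+-X_-\tag{16}
$$

satisfy $L_du=\omega v$ and $L_2v=\omega u$. This is a mode with $z=\omega^2$.

For $0<\omega<k'^2$, set $\Delta=\sqrt{\omega^2+4k^2}$. There are two choices, $s=(\pm\Delta-\omega)/2$, with $\xi^2=\mu\mp\Delta$. The upper sign gives the lattice vibration, and the lower sign gives the phonon.

The Bloch phase of the mode is $\ell$ times the difference of the quasimomenta $p$ of $h_s$ and $h_{\tilde s}$. Let $\bar w\in(0,k^2)$ be the mean of $w$. The standard expression for $dp/dE$, mean density divided by twice the current, gives $dp/dE=(s-\bar w)/(2\xi s)$ at $E=\mu-s$. The two phases therefore satisfy

$$
\frac{d\theta_{\rm v,ph}}{d\omega}=\frac{\ell\,(\Delta\mp2\bar w)}{2\Delta\sqrt{\mu\mp\Delta}},\qquad \theta_{\rm v,ph}(0)=0 .\tag{17}
$$

We have $\theta_{\rm v}'>\theta_{\rm ph}'>0$ on $[0,k'^2)$, because

$$
(\Delta-2\bar w)^2(\mu+\Delta)-(\Delta+2\bar w)^2(\mu-\Delta)=2\Delta\big[\omega^2+4(k^2-\bar w)(1-\bar w)\big]>0 .
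$$

As $\omega\to k'^2$, the two energies of the vibration reach the edges of the first band $[k^2,1]$ of $H_1$, so $\theta_{\rm v}\to\pi$. Denote the inverse functions by $\omega_{\rm v}(\theta)$ and $\omega_{\rm ph}(\theta)$. Their initial slopes obey $0<c_{\rm v}<c_{\rm ph}$.

The two modes and their conjugates have four distinct Floquet multipliers. They therefore span all solutions of the fourth-order equation $L_2L_du=\omega^2u$, and its Floquet determinant is proportional to $(\cos\theta-\cos\theta_{\rm v})(\cos\theta-\cos\theta_{\rm ph})$. The eigenspace at $z=\omega_{\rm v}^2$ is one-dimensional. This holds also at $\theta=\pi$, where Eq. (17) shows that the determinant has a simple zero in $\omega$.

The vibration has negative signature. Indeed, $\xi^2d^2+d'^2=2(s-w)(\tilde s-w)$ and $w<s<\tilde s$, so

$$
\omega\langle u,L_2^{-1}u\rangle=\langle u,v\rangle=2\int\big[(s-w)^2-(\tilde s-w)^2\big]dx<0 .
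$$

At $\theta=\pi$ the mode is $v=1$, $u=(2w-\mu)/k'^2<0$, with the same conclusion.

Since $n(L_d)=1$, the dark block of $P(z)$ is nondegenerate with one negative direction for $0\le z<\omega_{\rm v}^2$. It is positive from there up to the next eigenvalue, which is $\omega_{\rm ph}^2$ when $\theta$ is small.

**Step 2: Bright modes.** Let $e_1(\theta)\le e_2(\theta)\le\dots$ be the Bloch eigenvalues of $H_\gamma-E_0$. The bright block of $P(z)$ has eigenvalues $e_j-z/e_j$.

Let $E_{\rm o}$ and $E_{\rm e}$ be the lowest odd and even antiperiodic eigenvalues of $H_\gamma$. By the Wronskian identity, the ratio of the odd eigenfunction to $\phi$ increases on $(0,K)$, while the ratio of the even one decreases. Since $w$ increases there, the Hellmann–Feynman formula shows that $E_{\rm o}-E_0$ strictly increases with $\gamma$ and $E_{\rm e}-E_0$ strictly decreases. The former equals $(\pi/2K)^2>k'^2$ at $\gamma=0$. The latter equals $k'^2$ at $\gamma=1$. Therefore

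$$
e_2(\theta)>k'^2\ \text{ for all }\gamma>0,\qquad e_1(\pi)>k'^2\ \text{ for }\gamma<1 .\tag{18}
$$

For $\gamma>1$ we claim that

$$
e_1(\theta)<e_L(\theta)\le\omega_{\rm v}(\theta),\qquad 0<\theta\le\pi,\tag{19}
$$

where $e_L$ is the value of $e_1$ at $\gamma=1$.

For the first inequality, note that

$$
\big[\mathrm{dn}^2(\phi/\mathrm{dn})'\big]'=\big[2(\gamma-1)w-E_0+k^2\big]\phi\,\mathrm{dn}.
$$

The right-hand side has zero integral on $(0,K)$, and its bracket is increasing. Hence $\phi/\mathrm{dn}$ is strictly decreasing there.

Write the first-band Bloch function of $H_1$ as $h\,\mathrm{dn}$. Then $-(\mathrm{dn}^2h')'=e_L\mathrm{dn}^2h$, and $|h|^2=1-e_L/\mathrm{dn}^2$ is also decreasing on $(0,K)$. Using $\phi h$ as a trial function for $H_\gamma-E_0$, we find

$$
\int\phi^2\big(|h'|^2-e_L|h|^2\big)dx=-\frac12\int\Big(\frac{\phi^2}{\mathrm{dn}^2}\Big)'\mathrm{dn}^2\,(|h|^2)'\,dx<0 .
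$$

This proves $e_1<e_L$.

For the second inequality, parametrize the first band of $H_1$ by $s=1-k'^2\sin^2t$, with $0\le t\le\pi/2$. Then $dp/dt=(s-\bar w)/\sqrt s$, which is positive and decreasing in $t$. The vibration corresponds to an interval $[t_1,t_2]$, and $e_L$ corresponds to an interval $[0,t_0]$. Both intervals have the same increment $\theta/\ell$ of $p$, so $t_0\le t_2-t_1$. Therefore

$$
e_L=k'^2\sin^2t_0\le k'^2\sin(t_2-t_1)\sin(t_2+t_1)=\omega_{\rm v}.
$$

**Step 3: Stability away from $\theta=0$.** Assume the hypotheses of (a). Equations (18) and (19) give $e_1<\omega_{\rm v}<e_2$. At $\varepsilon=0$, the operator $P(z)$ is thus nondegenerate with index 2 just below $\omega_{\rm v}^2$ and index 1 just above it. Also, $L_+$ is nondegenerate with index 1.

These properties persist under small changes of $(\theta,\varepsilon)$. By compactness, the Lemma applies on any interval $[\theta_0,\pi]$ with $\theta_0>0$, once $\varepsilon$ is small.

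**Step 4: Stability near $\theta=0$.** All three low branches meet at $\theta=0$, so we need an argument that is uniform there. Conjugation by $e^{i\theta x/\ell}$ puts all operators on the $\theta=0$ space, where $L_\pm$ are analytic in $(\theta,\varepsilon)$. We use the fact that band edges bordering open gaps have nonzero curvature [16]. Let $Y$ be the hyperplane $\langle d_0',y_2\rangle=0$.

At $(\theta,\varepsilon)=(0,0)$, the form of $L_+$ on $Y$ is positive apart from the zero mode $(\phi,0)$. The Schur complement onto that mode is even in both $\theta$ and $\varepsilon$. It equals

$$
\tau_1\theta^2+2U\varepsilon^2+O\big((\theta^2+\varepsilon^2)^2\big),
$$

where $e_1=\tau_1\theta^2+O(\theta^4)$ with $\tau_1>0$, and $U$ is given by Eq. (13) on the cell.

The function $d_0\phi^2$ is odd and antiperiodic, so $L_d\ge3k^2$ gives

$$
2\langle d_0\phi^2,L_d^{-1}d_0\phi^2\rangle\le\frac43\int\mathrm{sn}^2x\,\phi^4dx<\frac23\int\phi^4dx .
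$$

For the last inequality, substitute $\mathrm{sn}\,x=\sin t$ and use that $\phi^4/\mathrm{dn}$ decreases on $(0,K)$. Thus $U>(\alpha-\frac23\gamma^2)\int\phi^4\ge0$. Condition (i) of the Lemma follows near $(0,0)$.

For condition (ii), set $z=\sigma\theta^2$. Each $L_j$ has a simple eigenvalue $\theta^2[\tau_j+O(\theta^2+\varepsilon^2)]$ with $\tau_j\neq0$. Hence $\theta^2M$ extends analytically to $\theta=0$. There it is a linear combination of the projections onto $(b,0)$ and $(0,d)$, both of which annihilate $\psi'$.

It follows that $P(\sigma\theta^2)\psi'=O(\theta)$. Moreover, $\langle\psi',P(\sigma\theta^2)\psi'\rangle$ is even in $\theta$, so it is $O(\theta^2)$. The rescaled form

$$
q_\sigma(a,y)=\langle u,P(\sigma\theta^2)u\rangle,\qquad u=a\psi'/\theta+y,\quad a\in\mathbb C,\ y\in Y,
$$

therefore extends continuously to $\theta=0$. It is coercive up to a compact term, so its index is locally constant wherever it is nondegenerate.

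At $(0,0)$ the form splits into a bright and a dark block.

- The bright block is $H_\gamma-E_0-(\sigma/\tau_1)|\phi\rangle\langle\phi|$. It is nondegenerate with index 1 for every $\sigma>0$.
- At $\sigma=0$, the dark block is positive on $Y$. Its Schur complement onto $a$ is a positive multiple of the curvature at the top of the first band of $L_d$, and so is negative. The block is therefore nondegenerate with index 1 for small $\sigma$.
- For $c_{\rm v}^2<\sigma<c_{\rm ph}^2$, the dark block is nonnegative, being a limit of positive forms by Step 1. It is affine in $\sigma$. A null vector at one such $\sigma$ would lie in the kernel throughout the interval, and hence also at $\sigma=0$, which is impossible. The block is therefore positive.

The total index thus falls from 2 to 1 between two fixed positive values of $\sigma$. This persists in a neighborhood of $(0,0)$. Together with Step 3, it proves (a).

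**Step 5: Instability for $\gamma<1$.** For small $\theta$, we have $e_1=O(\theta^2)<\omega_{\rm v}$. By Eq. (18), $e_1(\pi)>\omega_{\rm v}(\pi)$. The bands therefore cross at some $\theta\in(0,\pi)$.

At this $\theta$ and $z_*=e_1^2$, the kernel of $P$ at $\varepsilon=0$ is spanned by $(f,0)$ and $(0,u)$. Here $f$ is the first-band Bloch function of $H_\gamma$ with $f(0)>0$, and $u$ is the vibration (16). The values of the form $M$ on these vectors are $m_b>0$ and $m_v<0$. The first-order coupling between them is $\varepsilon C$, with

$$
C=4\gamma\int F'\bar G\,dx=8i\gamma\int_0^K\mathrm{Im}(F'\bar G)\,dx,\qquad G=\phi f .
$$

Lyapunov–Schmidt reduction gives $(z-z_*)^2m_bm_v=\varepsilon^2|C|^2+O(\varepsilon^3)$ for $z-z_*=O(\varepsilon)$. The roots are nonreal provided $C\ne0$, which we now prove.

On $[0,K]$, the phases of $F$ and $G$ both increase strictly from 0 to $\theta/2<\pi/2$. The modulus $|F|$ decreases, by its explicit form. So does $\phi$, because $\phi''/\phi$ is increasing and $\phi'$ vanishes at both ends.

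To see that $|f|$ also decreases, put $V=2\gamma w-E_0-e_1$ and $c=\mathrm{Re}f>0$. The Wronskian with $\phi$ gives $c'(K)<0$. Since $c''=Vc$ with $V$ increasing, $c'<0$ on $(0,K]$. Both $\rho=c^2$ and $\rho=|f|^2$ satisfy

$$
(-\partial_x^2+4V)(-\rho')=2V'\rho\ge0 .
$$

The first choice supplies a positive strict supersolution, so the Dirichlet maximum principle holds on $(0,K)$. Applied to the second choice, it gives $(|f|^2)'\le0$.

Now let $\zeta=\arg F-\arg G\in(-\pi/2,\pi/2)$, which vanishes at 0 and $K$. We have

$$
\begin{aligned}
\mathrm{Im}(F'\bar G)&=|G|\big[\,|F|'\sin\zeta+|F|(\arg F)'\cos\zeta\,\big],\\
-\mathrm{Im}(F\bar G')&=|F|\big[-|G|'\sin\zeta+|G|(\arg G)'\cos\zeta\,\big].
\end{aligned}
$$

The first expression is positive where $\zeta\le0$, and the second is positive where $\zeta>0$. They differ by $(|FG|\sin\zeta)'$, which integrates to zero over each maximal interval on which $\zeta>0$. Hence $C\neq0$, and (b) follows. ∎

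### B. Dilute lattices

We now allow finite filling and let the spacing grow.

**Theorem 2.** *Let $\psi_\infty$ be an admissible soliton with $R\ne1$. For all large $\ell$ there are lattices with the same chemical potentials that converge to $\psi_\infty$ uniformly on the cell. Every family of lattices that converges in this way, with convergent chemical potentials, is spectrally stable for all sufficiently large $\ell$.*

Below, $\kappa$, $m$ and $\chi$ refer to $\psi_\infty$. All estimates are uniform in $\theta\in(0,\pi]$, and $C$ denotes constants independent of $\ell$.

**Step 1: Tails.** Put $\beta=b(\ell/2)$. Given a small $\eta>0$, there is a fixed $x_0$ such that, for large $\ell$, $b''/b$ lies between $(\kappa-\eta)^2$ and $(\kappa+\eta)^2$ on $[x_0,\ell/2]$. Since $b'(\ell/2)=0$, comparison of $b$ and $b'/b$ with the solutions $\cosh[(\kappa\pm\eta)(\ell/2-x)]$ gives

$$
\frac{b(y)}{b(x)}\le Ce^{-(\kappa-\eta)(y-x)}\quad(0\le x\le y\le\ell/2),\qquad
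\beta\ge C^{-1}e^{-(\kappa+\eta)\ell/2},\qquad
\beta^2\!\int\frac{dx}{b^2}\to\frac2\kappa ,\tag{20}
$$

together with $|b'|\le Cb$.

The function $d'$ vanishes at $\ell/2$ and satisfies

$$
(-\partial_x^2+3d^2+\gamma b^2-\mu_2)d'=-2\gamma dbb' .
$$

By (S3), we may choose $\kappa_*$ with $\kappa<\kappa_*<\min(2\kappa,\sqrt{2\mu_2})$. For small $\eta$, the maximum principle gives $|d'|\le Ce^{-\kappa_*x}$. The equation then gives $d''(\ell/2)=O(e^{-\kappa_*\ell/2})=o(\beta)$. Thus

$$
\psi''(\ell/2)=\beta\,[(\kappa^2,0)+o(1)] .\tag{21}
$$

**Step 2: Coercivity and existence.** For large $\ell$, the quadratic form of $L_+$ obeys

$$
\langle y,L_+y\rangle\ge C^{-1}\|y\|_{H^1}^2\qquad\text{whenever }\langle\psi',y\rangle=0 .\tag{22}
$$

To see this, use a smooth partition of unity to split $y$ into pieces supported in $|x|<\ell/4$ and $|x|>\ell/8$. The localization error is $O(\ell^{-2})\|y\|^2$. Condition (S1) controls the first piece. On the second, the potential matrix is within $o(1)$ of $\mathrm{diag}(\kappa^2,2\mu_2)$. This proves Eq. (22), and with it condition (i) of the Lemma.

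No boundary condition was used, and the same argument applies to $\psi_\infty$ restricted to the cell. That restriction satisfies Neumann conditions at $\pm\ell/2$ up to exponentially small errors. In the class with $b$ even and $d$ odd, Eq. (22) makes the linearization uniformly invertible. The contraction principle therefore gives a nearby Neumann solution.

Its components have the required signs. This follows from closeness to $\psi_\infty$ and, for the tail of $b$, from the maximum principle. Reflection extends the solution to a lattice.

**Step 3: The form of $L_+$.** The vector $\psi'$ vanishes at both ends of the cell, so it belongs to the form domain for every $\theta$. Integration by parts gives, in the sense of forms,

$$
\langle\psi',L_+\psi'\rangle=0,\qquad
\langle\psi',L_+y\rangle=(1-e^{-i\theta})\,\psi''(\ell/2)\cdot y(\ell/2).\tag{23}
$$

We accordingly set

$$
\varpi=\beta(1-e^{-i\theta}),\qquad z=\sigma|\varpi|^2,\qquad u=a\psi'/\bar\varpi+y,\quad y\perp\psi' .
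$$

**Step 4: The form of $M$.** For a vector $f$, let $J_j$ solve $J_j'=\psi_jf_j$ with $J_j(\ell/2)=e^{i\theta}J_j(-\ell/2)$. Then $J_j=\psi_j'(Mf)_j-\psi_j(Mf)_j'$, and integration by parts gives

$$
\langle f,Mf\rangle=\int\frac{|J_1|^2}{b^2}dx+\mathrm{f.p.}\!\int\frac{|J_2|^2}{d^2}dx .\tag{24}
$$

Near the node, $J_2=J_2(0)+O(|x|^{3/2}\|f\|)$. The last term is therefore bounded by $C\ell(\sup|J_2|+\|f\|)^2$, and its polarization obeys the corresponding bound.

For $f=\psi'$, we have $J_j=[\psi_j^2-\psi_j(\ell/2)^2]/2$, independently of $\theta$. By Step 1, $\langle\psi',M\psi'\rangle\to m$.

For $f=y$, we have $|\varpi|\sup|J_j|\le C\beta\ell^{1/2}\|y\|$. Hence $|\varpi\langle\psi',My\rangle|\le C\beta\ell^{3/2}\|y\|$, and the dark part of $|\varpi|^2\langle y,My\rangle$ is $O(\beta^2\ell^2)\|y\|^2$. Both coefficients tend to zero.

For the bright part, on $\pm x>0$ write

$$
J_1(x)=J_1(\pm\ell/2)-\int_x^{\pm\ell/2}by_1,\qquad |\varpi J_1(\pm\ell/2)|=\beta|\langle b,y_1\rangle| .
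$$

By Eq. (20) and Young's inequality, the integral term divided by $b$ has $L^2$ norm at most $C\|y\|$. The last relation in Eq. (20) then gives

$$
|\varpi|^2\langle y,My\rangle=(2/\kappa)|\langle b,y_1\rangle|^2+o(1)\|y\|^2 .
$$

**Step 5: Counting negative directions.** For bounded $\sigma$, and up to an error $o(1)(|a|^2+\|y\|_{H^1}^2)$, we have obtained

$$
\langle u,P(z)u\rangle=\langle y,L_+y\rangle+2\kappa^2\,\mathrm{Re}[\bar a\,y_1(\ell/2)]+\sigma|m||a|^2-\frac{2\sigma}{\kappa}|\langle b,y_1\rangle|^2 .\tag{25}
$$

Use $L_+$ as the inner product on $\psi'^\perp$. Up to $o(1)$ in norm, the functional $y_1(\ell/2)$ is represented by $(e^{-\kappa|x-\ell/2|}/2\kappa,\,0)$, cut off at distance $\ell/8$ and continued by Eq. (6). Likewise, $\langle b,y_1\rangle$ is represented by the soliton's $L_+^{-1}\mathbf b$, cut off at $|x|=\ell/4$. The Gram matrix of the two functionals thus tends to $\mathrm{diag}(1/2\kappa,\chi)$.

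After completing the square, Eq. (25) is the sum of a uniformly positive form and two one-dimensional terms. Their coefficients are

$$
\sigma|m|-\frac{\kappa^3}{2}\qquad\text{and}\qquad1-\frac{2\sigma\chi}{\kappa}.
$$

The index of the limiting form therefore falls by one at $\sigma_{\rm v}=\kappa^3/(2|m|)$ and rises by one at $\sigma_{\rm b}=\kappa/(2\chi)$. The ratio of these values is $\sigma_{\rm b}/\sigma_{\rm v}=R$.

If $R\ne1$, choose $0<\sigma_1<\sigma_{\rm v}<\sigma_2$ with $\sigma_{\rm b}\notin[\sigma_1,\sigma_2]$. The limiting form is nondegenerate at both values, so the error does not change its index. Condition (ii) of the Lemma holds for every $\theta$, which completes the proof. ∎

The theorem applies in particular to the closed-form lattices of Ref. [9],

$$
b=A\,\mathrm{dn}\,x,\qquad d=Bk\,\mathrm{sn}\,x,\qquad \mu_1=\alpha A^2+k^2,\qquad \mu_2=\gamma A^2+1+k^2,\tag{26}
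$$

with $A$ and $B$ given by Eq. (10). As $k\to1$, they converge to the first family of Sec. III.

**Corollary.** *If $(g_{12}-g_{22})(g_{11}g_{22}-g_{12}^2)>0$ and $g_{12}\le2g_{11}$, the lattices (26) are spectrally stable for all $k$ sufficiently close to 1.*

### C. Manakov case

Equal couplings are a borderline case of both theorems. At weak filling, the bright band touches the vibrational band, since $e_1(\pi)=\omega_{\rm v}(\pi)=k'^2$. In a dilute lattice, the preceding proof identifies two slow frequencies,

$$
\omega_{\rm v,b}\simeq2\beta\sqrt{\sigma_{\rm v,b}}\,\sin(\theta/2),
$$

which have opposite signatures. For equal couplings $R=1$, so they coincide to leading order across the entire Brillouin zone. Our theorems make no assertion in this resonant case, where Ref. [10] observed an instability.

### D. Case of $^{87}$Rb

We take the scattering lengths $a_{11}=100.4$, $a_{12}=98.006$ and $a_{22}=95.44$ Bohr radii [18], as in Ref. [10].

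With the dark solitons in state $|2\rangle$, we have $\alpha\approx1.052$ and $\gamma\approx1.027$. Theorem 1(a) applies, so weakly filled lattices are stable at every spacing.

For the same assignment, $\nu\approx1.018$ and $\nu^2\approx1.036<\alpha$. Section III then gives an interval of fillings with admissible solitons and $R>1$, and all their sufficiently dilute lattices are stable. The same holds further along the branch for as long as it stays admissible, except possibly at isolated fillings.

With the two states exchanged, $\alpha\approx0.9506$ and $\gamma\approx0.9762$. Weakly filled lattices are now unstable by Theorem 1(b). However, $\alpha<\gamma^2$ and $\gamma\le2\alpha$, so the Corollary applies, with $A^2\approx20.9$ and $B^2\approx22.4$. These stable lattices are strongly filled: the peak bright density is about 93% of the dark background. By Eq. (3), they are exact dark states of Rabi frequencies proportional to $\mathrm{sn}\,x$ and $\mathrm{dn}\,x$.

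These statements do not conflict with the instability computed in Ref. [10], which concerns one particular finite filling and spacing.

## V. Conclusions and Future Challenges

We have shown that every stationary DB lattice is the exact, lossless ground state of the dark manifold of a suitably driven Λ system. We have also proved that such lattices can remain spectrally stable after the quench, however many solitons they contain.

At weak filling, the condition $g_{12}>g_{22}$ narrows the bright band until it lies below the negative-energy vibrations, while $g_{12}<g_{22}$ always produces an unstable crossing. At large spacing, the two slow branches are separated whenever $R\neq1$. The scattering lengths of $^{87}$Rb realize both mechanisms.

The results have limits. The stability proved here is spectral, and it does not exclude slow nonlinear resonances. The proofs give no numerical value for the largest allowed filling or the smallest allowed spacing. The optical scheme requires nonsinusoidal beam profiles, of high contrast in the dilute regime, and we have not modeled the loading of the dark state. Natural next steps are to map the stability boundary between the two regimes and to treat hard-wall traps, where quasimomentum is no longer conserved.

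## References

[1] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **87**, 010401 (2001).

[2] A. P. Sheppard and Y. S. Kivshar, Phys. Rev. E **55**, 4773 (1997).

[3] C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).

[4] C. Hamner, J. J. Chang, P. Engels, and M. A. Hoefer, Phys. Rev. Lett. **106**, 065302 (2011).

[5] S. Mossman *et al.*, Commun. Phys. **7**, 163 (2024).

[6] N. Bottman, B. Deconinck, and M. Nivala, J. Phys. A **44**, 285201 (2011).

[7] Th. Gallay and D. Pelinovsky, J. Differential Equations **258**, 3607 (2015), arXiv:1409.6453.

[8] G. I. Martone, A. Recati, and N. Pavloff, Phys. Rev. Research **3**, 013143 (2021), arXiv:2008.00795.

[9] D. Yan, F. Tsitoura, P. G. Kevrekidis, and D. J. Frantzeskakis, Phys. Rev. A **91**, 023619 (2015), arXiv:1402.1895.

[10] Y. Braver, D. Burba, Th. Busch, G. Juzeliūnas, and P. G. Kevrekidis, arXiv:2603.28876 (2026).

[11] R. Dum, J. I. Cirac, M. Lewenstein, and P. Zoller, Phys. Rev. Lett. **80**, 2972 (1998).

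[12] G. Juzeliūnas, J. Ruseckas, P. Öhberg, and M. Fleischhauer, arXiv:0710.1702 (2007).

[13] T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D **195**, 263 (2004).

[14] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[15] B. Sandstede and A. Scheel, J. Differential Equations **172**, 134 (2001).

[16] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[17] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. VII.

[18] M. Egorov *et al.*, Phys. Rev. A **87**, 053614 (2013).
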